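# A short proof of the Green–Tao theorem on linear equations in primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Tao proved that the inverse Gowers-norm conjecture GI(s) and the Möbius and nilsequences conjecture MN(s) imply the Hardy–Littlewood asymptotic for all systems of affine-linear forms of complexity at most $s$. We give a short, self-contained proof of this theorem in its original generality. It needs no $W$-trick, no asymptotics for correlations of sieve weights, no normal forms, no dense model theorem and no structure theory of nilmanifolds.

## 1. The theorem

Write $[X]=\{1,\dots,X\}$ and $e(\theta)=e^{2\pi i\theta}$, and let $\mathbb E$ denote an average. The von Mangoldt, Möbius and Euler functions are $\Lambda,\mu,\varphi$, with $\Lambda(x)=0$ for $x\le 0$. Put
$$\Lambda_q(x)=\frac q{\varphi(q)}1_{(x,q)=1}.$$

Let $\Psi=(\psi_1,\dots,\psi_t)$ be a tuple of affine-linear forms $\mathbb Z^d\to\mathbb Z$, with linear parts $\dot\psi_i$. It has *complexity at most $s$* if, for each $j$, the forms $\dot\psi_i$ with $i\ne j$ can be split into $s+1$ possibly empty classes, none of which has $\dot\psi_j$ in its rational span. Its size and local factors are
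$$\|\Psi\|_N=\sum_{i,l}|\dot\psi_i(e_l)|+\sum_i\frac{|\psi_i(0)|}N,\qquad \beta_p=\mathbb E_{n\in(\mathbb Z/p\mathbb Z)^d}\prod_i\Lambda_p(\psi_i(n)),$$
where $e_1,\dots,e_d$ is the standard basis.

Fix $s\ge1$. A *nilmanifold* is a quotient $G/\Gamma$ with a smooth Riemannian metric, where $G$ is a connected, simply connected nilpotent Lie group of step at most $s$ and $\Gamma$ is a discrete cocompact subgroup. A *nilsequence* is a function
$$\xi(x)=F(g^xy),\qquad g\in G,\quad y\in G/\Gamma,\quad F:G/\Gamma\to[-1,1]\text{ Lipschitz}.$$
A *family* consists of all nilsequences on a given nilmanifold with a given bound on the Lipschitz constant.

For real $f$, the quantity $\|f\|_{U^k[X]}^{2^k}$ is the average of $\prod_{\omega\in\{0,1\}^k}f(x+\omega\cdot h)$ over all cubes $(x+\omega\cdot h)_\omega$ with vertices in $[X]$.

**GI(s).** For every $\delta>0$ there are $c>0$ and finitely many families with the following property. If $f:[X]\to[-1,1]$ and $\|f\|_{U^{s+1}[X]}\ge\delta$, then $|\sum_{x\in[X]}f(x)\xi(x)|\ge cX$ for some $\xi$ in one of these families.

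**MN(s).** For every family $\mathcal F$ and every $A>0$,
$$\sup_{\xi\in\mathcal F}\Big|\sum_{1\le x\le X}\mu(x)\xi(x)\Big|\ll_{\mathcal F,A}X(\log X)^{-A}\qquad(X\ge2).$$

**Theorem** (Green and Tao [GT1, Main Theorem]). *Assume GI(s) and MN(s). Let $N,d,t,L$ be positive integers, let $\Psi$ have complexity at most $s$ and $\|\Psi\|_N\le L$, and let $K\subseteq[-N,N]^d$ be convex. Then*
$$\sum_{n\in K\cap\mathbb Z^d}\prod_{i=1}^t\Lambda(\psi_i(n))=\beta_\infty\prod_p\beta_p+o_{t,d,L}(N^d),$$
*where $\beta_\infty=\operatorname{vol}\{n\in K:\psi_i(n)>0\text{ for all }i\}$.*

Both hypotheses have since been proved [GTZ, GT2]. Here, as in [GT1], the theorem is the implication.

## 2. Earlier proofs and what is new

The original proof occupies Sections 4–7 and 10–12 and five appendices of [GT1]. Its transference step, which passes from bounded functions to functions under a sieve majorant, has since been simplified.

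- Gowers [G2] and Reingold, Trevisan, Tulsiani and Vadhan [RTTV] found short proofs of the dense model theorem.
- Conlon, Fox and Zhao [CFZ] introduced *densification* and removed the correlation condition from the relative Szemerédi theorem. Dodos and Kanellopoulos [DK] proved the relative inverse theorem under a Gowers-norm condition on the majorant.
- Tao and Teräväinen [TT] proved a relative inverse theorem by densification, replacing functions by nilsequences one at a time; see also Teräväinen and Wang [TW, §2]. Grimmelt and Teräväinen [GrT] apply such replacements directly to a counting operator.

The simplest proof I can assemble from the literature is [GT1] with its Section 10 replaced by the argument of [TT, TW]. That substitution changes only the last row of the following table.

| Ingredient of [GT1] | Replacement here |
|---|---|
| Averaged nilsequences, Host–Kra cube groups, uniformity of a truncated divisor sum (§§11–12, App. D–E) | Lemma 1 |
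| Goldston–Yıldırım asymptotics (App. D) | Lemmas 2 and 3 |
| The $W$-trick (§5) | Not needed |
| Normal forms, smoothing of $K$, weighted von Neumann theorem (§4, App. A–C) | Lemmas 4 and 6 |
| Relative inverse theorem (§10) | Lemma 5 and Proposition 7 |

Better error terms are known, by [TT] and by Leng [L] using Leng, Sah and Sawhney [LSS]. Those results need quantitative inverse theorems and equidistribution theory well beyond GI(s) and MN(s). I do not improve the error term.

To my knowledge, three features of the present proof are new.

1. **The passage from $\mu$ to $\Lambda$ uses only translation and dilation invariance.** We cut the divisor sum for $\Lambda$ at a very slowly growing level, instead of at a power of $N$. The small divisors then contribute a periodic function, which differencing removes.
2. **The only sieve estimate is an upper bound.** It follows from the triangle inequality applied to the Fourier expansion of Selberg's sieve. No correlation of sieve weights is evaluated.
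3. **The majorant need not be close to $1$.** We densify by discarding its frequencies of large denominator and bounding the rest trivially. This makes the $W$-trick unnecessary.

The other ideas have precedents. Splitting the divisor sum is from [GT1, §12], and comparison with $\Lambda_W$ is used in [TT]. Fourier bounds like Lemma 2 are in [RR] and [GT3, Proposition 3.1]. A prime-by-prime count of frequencies, like that in Lemma 3, is used in [F+] to bound the $U^3$ norm of pieces of Heath-Brown's approximant. Lemma 4 is a version of the strong linear forms lemma of [CFZ], and Lemma 6 is the usual Cauchy–Schwarz argument of [G1, GT1]. Proposition 7 follows the replacement scheme of [TT], which uses the device Manners calls stashing [M].

All these steps are proved below. Besides the two hypotheses, we use only elementary number theory, the prime number theorem in progressions to a fixed modulus, and the bijectivity of the exponential map of $G$.

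## 3. Set-up

**Nilsequences.** Writing $g=\exp Y$ and $g^x=\exp(xY)$ extends each nilsequence to real $x$. We use just three properties.

- **(N1)** Each family is closed under $\xi(x)\mapsto\xi(ax+b)$ for real $a,b$. Indeed, replace $g,y$ by $g^a,g^by$.
- **(N2)** Given finitely many families, there is one family containing all of them and all products of one member from each. Use the product nilmanifold.
- **(N3)** The indicators of the residue classes to a fixed modulus lie in one family. Use $\mathbb R/\mathbb Z$.

**Conventions.** It suffices to prove the theorem along a sequence of triples $(N,\Psi,K)$ with $N\to\infty$. There are finitely many possible linear parts, so we may assume that the $\dot\psi_i$ are fixed.

"Fixed" means independent of $N$. Functions, convex sets and constant terms of forms may depend on $N$. Implied constants are fixed, and never depend on the parameter $Q$ introduced below. In particular, $X\gg1$ means that $X$ exceeds a fixed positive number for all large $N$ in the sequence.

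A *system* is a finite collection of affine-linear forms $\mathbb Z^r\to\mathbb Z$ whose linear parts are fixed, nonzero and pairwise non-proportional. The complexity hypothesis implies that $\Psi$ is a system. A *region* is a convex subset of $[-CN,CN]^r$ with $C$ fixed. Sums over regions run over their integer points. A vector $v$ *kills* a form $\lambda$ if $\dot\lambda(v)=0$.

Replace $K$ by its intersection with the half-spaces $\psi_i>0$. Then $\beta_\infty=\operatorname{vol}K$, and each $\psi_i$ maps $K\cap\mathbb Z^d$ into $[M]$, where $M=LN$. For real functions $f_i$, define
$$T(f_1,\dots,f_t)=N^{-d}\sum_{n\in K}\prod_if_i(\psi_i(n)).$$

**Parameters.** Put
$$m_0=t4^t,\qquad R=N^{1/(12m_0)},\qquad W=\prod_{p\le w}p.$$
Here $w=w(N)\to\infty$ so slowly that $W\le\log N$ and
$$\mathbb E_{0\le j<N/W}\,(\Lambda-\Lambda_W)(x+jW)=o(1)\quad\text{uniformly for }x\in[M].\tag{1}$$
Such a choice exists because (1) holds for each fixed $w$, by the prime number theorem in progressions.

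We shall show that $T(\Lambda,\dots,\Lambda)=T(\Lambda_W,\dots,\Lambda_W)+o(1)$. The right side is easy to evaluate because $\Lambda_W$ is periodic.

## 4. From the Möbius function to the primes

Call $f$ *orthogonal to nilsequences* if, for each fixed family $\mathcal F$,
$$\sum_{x\in I}f(x)\xi(x)=o(N)$$
uniformly over $\xi\in\mathcal F$ and intervals $I\subseteq[M]$.

**Lemma 1.** *The function $f=\Lambda-\Lambda_W$ is orthogonal to nilsequences.*

*Proof.* For $x\ge1$ we have $\Lambda(x)=-\sum_{a\mid x}\mu(a)\log a$. Let $\Lambda^\flat(x)$ be the contribution of the divisors $a>w$. For $\xi\in\mathcal F$,
$$\sum_{x\le X}\Lambda^\flat(x)\xi(x)=-\sum_{b\le X/w}\ \sum_{w<a\le X/b}\mu(a)\xi(ab)\log a.$$
By (N1), MN(s) with $A=3$, and partial summation, the inner sum is $\ll (X/b)\log^{-2}(X/b)$. Once $w\ge8$, this bound is decreasing in $b$ on $(0,X/w]$. Hence
$$\sum_{x\le X}\Lambda^\flat(x)\xi(x)\ll\int_0^{X/w}\frac{X\,db}{b\log^2(X/b)}=\frac X{\log w}.\tag{2}$$

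Every squarefree $a\le w$ divides $W$, so $f-\Lambda^\flat$ has period $W$. Thus
$$f(x)-f(x+jW)=\Lambda^\flat(x)-\Lambda^\flat(x+jW).$$
Averaging over $j$ and using (1), we get, uniformly for $x\in[M]$,
$$f(x)=\mathbb E_{0\le j<N/W}\big(\Lambda^\flat(x)-\Lambda^\flat(x+jW)\big)+o(1).$$
Multiply by $\xi(x)$ and sum over $I$. All translates of $\xi$ lie in $\mathcal F$, and $I+jW\subseteq[2M]$. So (2) bounds the result by $O(N/\log w)+o(N)=o(N)$. ∎

## 5. The sieve

Let $\Lambda'(x)=\Lambda(x)$ if $x\in[M]$ has no prime factor $p\le R$, and let $\Lambda'(x)=0$ otherwise. Then
$$\sum_{x\in[M]}|\Lambda(x)-\Lambda'(x)|\le R\log M.\tag{3}$$

A *frequency* is an element $\theta\in\mathbb Q/\mathbb Z$ whose denominator $q(\theta)$ is squarefree. By the Chinese remainder theorem, it is uniquely a finite sum $\sum_pa_p/p$ with $a_p\in\mathbb Z/p\mathbb Z$. We call $a_p/p$ its *$p$-component*. This component is nonzero exactly when $p\mid q(\theta)$.

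**Lemma 2.** *There is a function $\nu\ge\max(1,\Lambda',\Lambda_W)$ on $\mathbb Z$ with an expansion over frequencies*
$$\nu(x)=\sum_{q(\theta)\le R^2}\hat\nu(\theta)e(\theta x),\qquad|\hat\nu(\theta)|\ll\prod_{p\mid q(\theta)}\frac6p.\tag{4}$$

*Proof.* Let $\mathcal A$ be a nonempty set of squarefree numbers up to $R$, closed under taking divisors. Consider Selberg's weight
$$\sigma(x)=\frac1V\Bigg(\sum_{q(\theta)\in\mathcal A}\frac{\mu(q(\theta))}{\varphi(q(\theta))}e(\theta x)\Bigg)^2,\qquad V=\sum_{q\in\mathcal A}\frac1{\varphi(q)}.$$
The Ramanujan sum $\sum_{q(\theta)=q}e(\theta x)$ is real, and equals $\mu(q)$ when $(x,q)=1$. So $\sigma\ge0$, and $\sigma(x)=V$ whenever $x$ is coprime to all members of $\mathcal A$.

The coefficient $\hat\sigma(\theta)$ comes from pairs with $\theta_1+\theta_2=\theta$. At a prime $p\mid q(\theta)$, there are $p$ possible pairs of $p$-components. Two of them have one zero entry, and the other $p-2$ have none. The remaining components of $\theta_1$ and $\theta_2$ sum to $\gamma$ and $-\gamma$ respectively, for some $\gamma$ with $q(\gamma)\in\mathcal A$. Therefore
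$$|\hat\sigma(\theta)|\le\frac1V\sum_{q(\gamma)\in\mathcal A}\frac1{\varphi(q(\gamma))^2}\prod_{p\mid q(\theta)}\Big(\frac2{p-1}+\frac{p-2}{(p-1)^2}\Big)\le\prod_{p\mid q(\theta)}\frac6p,$$
since the sum over $\gamma$ equals $V$.

Let $\sigma_1$ be the weight obtained from all squarefree numbers up to $R$. Here $V\ge\sum_{n\le R}1/n\ge\log R$, so $\Lambda'\le C\sigma_1$ for a fixed $C$. Let $\sigma_2$ be the weight obtained from the divisors of $W$. Here $V=W/\varphi(W)$, so $\Lambda_W\le\sigma_2$. Take $\nu=1+C\sigma_1+\sigma_2$. ∎

For $1\le Q\le N$, let $\nu_Q$ be the part of the sum (4) with $q(\theta)\ge Q$. It is real-valued, and $\nu_1=\nu$. The coefficients in (4) are bounded, so
$$\nu=\nu_Q+O(Q^2).\tag{5}$$

**Lemma 3.** *Let $\lambda_1,\dots,\lambda_m$ be a system on $\mathbb Z^r$ with $m\le m_0$, and let $\Omega$ be a region. Suppose that each $u_i$ is $\nu$ or $\nu_Q$, and that $u_1=\nu_Q$. Then*
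$$\sum_{n\in\Omega}\prod_iu_i(\lambda_i(n))\ll N^rQ^{-1/2}.$$
*In particular, taking $Q=1$, we have $\sum_{n\in\Omega}\prod_i\nu(\lambda_i(n))\ll N^r$.*

*Proof.* Expand each $u_i$ using (4). There are at most $R^{4m}$ tuples $(\theta_1,\dots,\theta_m)$. Call a tuple *resonant* if $\sum_i\theta_i\dot\lambda_i=0$ in $(\mathbb Q/\mathbb Z)^r$.

For a non-resonant tuple, some coordinate of this vector is at distance at least $R^{-2m}$ from the integers. Each line in that coordinate direction meets $\Omega$ in an interval, and so contributes a geometric sum of size $O(R^{2m})$. These tuples contribute in total
$$\ll R^{6m}N^{r-1}\le N^{r-1/2}\le N^rQ^{-1/2}.$$

A tuple is resonant exactly when, for every $p$, its $p$-components $a_i/p$ satisfy $\sum_ia_i\dot\lambda_i\equiv0\pmod p$. For all but finitely many $p$, the $\dot\lambda_i$ are nonzero and pairwise non-proportional modulo $p$. For those $p$, a nonzero solution $a$ has $k\ge2$ nonzero entries, and at most $p^{k-2}$ solutions have a given support of size $k$. Consequently, for all $p$,
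$$\kappa_p:=\sum_{\substack{a\in(\mathbb Z/p\mathbb Z)^m\setminus\{0\}\\ \sum a_i\dot\lambda_i\equiv0}}(6/p)^{|\operatorname{supp}a|}\ll p^{-2}.\tag{6}$$
For a resonant tuple, bound the sum over $n$ by $O(N^r)$ and insert the factor $(q(\theta_1)/Q)^{1/2}\ge1$. By (4) and (6), these tuples contribute
$$\ll N^rQ^{-1/2}\prod_p(1+p^{1/2}\kappa_p)\ll N^rQ^{-1/2}.\qquad∎$$

A power saving in $Q$ survives when the other factors are merely bounded by $\nu$.

**Lemma 4.** *Let $\lambda_0,\dots,\lambda_k$ be a system on $\mathbb Z^r$ with $k\le2t-2$, let $\Omega$ be a region, and let $f_1,\dots,f_k$ be real functions with $|f_i|\le\nu$. Then*
$$\sum_{n\in\Omega}\nu_Q(\lambda_0(n))\prod_{i=1}^kf_i(\lambda_i(n))\ll N^rQ^{-1/2^{k+1}}.$$

*Proof.* For $1\le j\le k$, choose $v_j\in\mathbb Z^r$ which kills $\lambda_j$ and no other form. This is possible because the rational space $\ker\dot\lambda_j$ is not a finite union of proper subspaces. Since $(k+1)2^k\le m_0$, it suffices to prove the following.

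*Claim.* Take a system of at most $m_0/2^k$ forms $\lambda_i$ on $\mathbb Z^r$, and fixed vectors $v_1,\dots,v_k\in\mathbb Z^r$, such that each form is killed by at most one $v_j$. To each killed form attach a real function $u_i$ with $|u_i|\le\nu$. To each other form attach $u_i\in\{\nu,\nu_Q\}$, using $\nu_Q$ at least once. Then, for every region $\Omega$,
$$S:=\sum_{n\in\Omega}\prod_iu_i(\lambda_i(n))\ll N^rQ^{-1/2^{k+1}}.$$

We use induction on $k$. The case $k=0$ is Lemma 3. For $k\ge1$, put $v=v_k$, which is nonzero because some form is not killed. Define
$$B(n)=\prod_{\dot\lambda_i(v)=0}\nu(\lambda_i(n)),\qquad U(n)=\prod_{\dot\lambda_i(v)\ne0}u_i(\lambda_i(n)).$$
Let $\ell$ run over the cosets of $\mathbb Zv$ in $\mathbb Z^r$ which meet $\Omega$. The factors of $S$ attached to forms killed by $v$ are constant on each $\ell$, as is $B$. Hence $|S|\le\sum_\ell B(\ell)\,|\sum_{n\in\ell\cap\Omega}U(n)|$, and Cauchy–Schwarz gives
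$$S^2\le\Big(\sum_\ell B(\ell)\Big)\Bigg(\sum_{\substack{(n,h)\in\mathbb Z^{r+1}\\ n,\ n+hv\in\Omega}}B(n)U(n)U(n+hv)\Bigg).$$

A suitable box of side $O(N)$ contains at least $N$ points of every $\ell$. So the first factor is $O(N^{r-1})$, by Lemma 3 with $Q=1$.

The second factor is a sum over a region in $\mathbb R^{r+1}$. Its forms are all the $\lambda_i(n)$, together with $\lambda_i(n)+h\dot\lambda_i(v)$ for those $i$ with $\dot\lambda_i(v)\ne0$. They form a system of at most twice the previous size, and each is killed by at most one of $(v_1,0),\dots,(v_{k-1},0)$. The forms previously killed by $v$ are killed by none of these vectors, and now carry the function $\nu$. So the induction hypothesis applies and bounds the second factor by $O(N^{r+1}Q^{-1/2^k})$. The claim follows. ∎

## 6. Replacing functions by nilsequences

Write $\langle u,u'\rangle=N^{-1}\sum_{x\in[M]}u(x)u'(x)$. Lemma 3 gives $\langle\nu,1\rangle\ll1$. Given $f_1,\dots,f_t$ and an index $j$, the *$j$th dual function* is
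$$D(x)=N^{1-d}\sum_{\substack{n\in K\\ \psi_j(n)=x}}\ \prod_{i\ne j}f_i(\psi_i(n)).$$
Thus $\langle u,D\rangle$ is the value of $T$ when $f_j$ is replaced by $u$.

**Lemma 5.** *Suppose that $|f_i|\le\nu$ for all $i$ and $|T(f_1,\dots,f_t)|\gg1$. Then any one $f_j$ can be replaced by a function bounded by $1$ so that $|T|\gg1$ still holds.*

*Proof.* Let $D$ be the $j$th dual function. After a fixed unimodular change of variables, write $n=(y,z)\in\mathbb Z\times\mathbb Z^{d-1}$, with $\psi_j$ depending only on $y$. For $k=2,3$,
$$\langle u,D^k\rangle=N^{-1-k(d-1)}\sum_{\substack{y,z_1,\dots,z_k\\ (y,z_l)\in K\text{ for all }l}}u(\psi_j(y))\prod_{l=1}^k\prod_{i\ne j}f_i(\psi_i(y,z_l)).$$
This is a sum over a region of dimension $1+k(d-1)$. Its $1+k(t-1)$ forms constitute a system, because $\Psi$ is a system and every $\psi_i$ with $i\ne j$ depends nontrivially on $z$.

For $k=3$, bound each $|f_i|$ by $\nu$ and use Lemma 3. For $k=2$, use Lemma 4. We obtain
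$$\langle1,|D|^3\rangle\le\langle\nu,|D|^3\rangle\ll1,\qquad\langle\nu_Q,D^2\rangle\ll Q^{-c},$$
where $c=2^{1-2t}$. By Cauchy–Schwarz and (5),
$$1\ll\langle f_j,D\rangle^2\le\langle\nu,1\rangle\langle\nu,D^2\rangle\ll Q^{-c}+Q^2\langle1,D^2\rangle.$$
Taking $Q$ to be a large fixed number gives $\langle1,D^2\rangle\gg1$. Since
$$\langle1,D^2\rangle^2\le\langle1,|D|\rangle\langle1,|D|^3\rangle,$$
it follows that $\langle\operatorname{sgn}D,D\rangle=\langle1,|D|\rangle\gg1$. Replace $f_j$ by $\operatorname{sgn}D$. ∎

The next lemma is the standard generalised von Neumann inequality for bounded functions. It is the only place where the value of the complexity matters.

**Lemma 6.** *If $|f_i|\le1$ for all $i$ and $|T(f_1,\dots,f_t)|\gg1$, then $\|f_j\|_{U^{s+1}[M]}\gg1$ for each $j$.*

*Proof.* Put $k=s+1\ge2$, and set all the $f_i$ to zero outside $[M]$. By the complexity hypothesis there are fixed $v_1,\dots,v_k\in\mathbb Z^d$ such that $a_l:=\dot\psi_j(v_l)\ne0$ for all $l$, while every other form is killed by some $v_l$.

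Let $H=\lfloor\varepsilon N\rfloor$, with $\varepsilon>0$ fixed and so small that $H\sum_l|a_l|\le M$. Translating a region by a unit coordinate vector changes $O(N^{d-1})$ of its integer points. Hence translating $K$ by $\sum_lh_lv_l$, with $h\in[H]^k$, changes $T$ by $O(\varepsilon)$.

Take $\varepsilon$ small enough, average over $h$, and then fix $n\in K$ by the pigeonhole principle. With $x=\psi_j(n)\in[M]$, we get
$$\Big|\sum_{h\in[H]^k}f_j\Big(x+\sum_la_lh_l\Big)\prod_{l=1}^kb_l(h)\Big|\gg N^k,\tag{7}$$
where $|b_l|\le1$ and $b_l$ does not depend on $h_l$.

Choose a prime $P\in(3M,6M]$. The arguments of $f_j$ in (7) lie in $(-M,2M]$, on which reduction modulo $P$ is injective. Regard $f_j$ as a function on $\mathbb Z/P\mathbb Z$ supported on $[M]$. Extend $b_l$ to $(\mathbb Z/P\mathbb Z)^k$, still independent of $h_l$, by making it zero unless all the other coordinates lie in $[H]$. Since $k\ge2$, the sum (7) is unchanged if $h$ runs over all of $(\mathbb Z/P\mathbb Z)^k$.

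Apply Cauchy–Schwarz $k$ times, the $l$th application duplicating $h_l$ and removing all copies of $b_l$. This gives
$$1\ll\mathbb E_{h^{(0)},h^{(1)}}\prod_{\omega\in\{0,1\}^k}f_j\Big(x+\sum_la_lh_l^{(\omega_l)}\Big)=\mathbb E_{y,z}\prod_{\omega\in\{0,1\}^k}f_j(y+\omega\cdot z).$$
Here all variables run modulo $P$, and the equality holds because the $a_l$ are invertible. Since $P>3M$, cubes modulo $P$ with vertices in $[M]$ correspond exactly to integer cubes in $[M]$. There are at most $P^{k+1}$ of these, so the last average is at most $\|f_j\|_{U^k[M]}^{2^k}$. ∎

**Proposition 7.** *Suppose that $|f_i|\le\nu$ for all $i$, and that one of the $f_i$ is orthogonal to nilsequences. Then $T(f_1,\dots,f_t)=o(1)$.*

*Proof.* Relabel so that $f_1$ is orthogonal to nilsequences. If the conclusion fails, pass to a subsequence on which $|T|\gg1$. We will change $f_2,\dots,f_t$ while keeping $f_1$ and the property $|T|\gg1$.

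*Step 1: make the other functions bounded.* Apply Lemma 5 for $j=2,\dots,t$ in turn. Its hypotheses persist because $\nu\ge1$. We may therefore assume that $|f_i|\le1$ for all $i\ge2$.

*Step 2: make them nilsequences.* Fix $j\ge2$, and let $D$ be the $j$th dual function. Since $\dot\psi_1$ and $\dot\psi_j$ are linearly independent, the pair $(\psi_1,\psi_j)$ takes any given value at $O(N^{d-2})$ integer points of $K$. Thus
$$|D(x)|\ll\langle\nu,1\rangle\ll1.$$
Choose a fixed $C$ with $|D|\le C$. By Cauchy–Schwarz, $\langle D,D\rangle\gg\langle f_j,D\rangle^2\gg1$. So the tuple with $D/C$ in place of $f_j$ also has $|T|\gg1$.

Apply Lemma 5 to the first function of this auxiliary tuple, and then apply Lemma 6. The conclusion is that $\|D/C\|_{U^{s+1}[M]}\gg1$. By GI(s) and (N2), there is a nilsequence $\xi_j$ in a fixed family with
$$|\langle\xi_j,D\rangle|\gg1.$$
The function $D$ was formed using the original $f_1$. So we may replace $f_j$ by $\xi_j$, leave all the other functions unchanged, and keep $|T|\gg1$. Doing this for $j=2,\dots,t$ in turn gives
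$$|T(f_1,\xi_2,\dots,\xi_t)|\gg1.\tag{8}$$

*Step 3: sum along lines.* Choose a coordinate direction in which $\psi_1$ has a nonzero coefficient $a$. Split $K\cap\mathbb Z^d$ into $O(N^{d-1})$ segments in that direction. On each segment, $x=\psi_1(n)$ runs over one residue class modulo $|a|$ in an interval $I\subseteq[M]$. Every other $\psi_i(n)$ is an affine function of $x$ with rational coefficients.

By (N1)–(N3), the sum over the segment has the form $\sum_{x\in I}f_1(x)\xi(x)$, where $\xi$ lies in a fixed family that does not depend on the segment. Each such sum is $o(N)$, uniformly. This contradicts (8). ∎

## 7. Proof of the theorem

Each $\psi_i$ takes any given value at $O(N^{d-1})$ integer points of $K$, and $\Lambda\le\log M$ on $[M]$. So (3) gives
$$T(\Lambda,\dots,\Lambda)-T(\Lambda',\dots,\Lambda')\ll\frac{R(\log M)^t}N=o(1).$$

By Lemma 1 and (3), the function $\Lambda'-\Lambda_W$ is orthogonal to nilsequences. Each of $\Lambda'$, $\Lambda_W$ and $|\Lambda'-\Lambda_W|$ is at most $\nu$. Telescoping and Proposition 7 give
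$$T(\Lambda',\dots,\Lambda')-T(\Lambda_W,\dots,\Lambda_W)=\sum_{j=1}^tT(\underbrace{\Lambda_W,\dots,\Lambda_W}_{j-1},\Lambda'-\Lambda_W,\Lambda',\dots,\Lambda')=o(1).$$

It remains to evaluate the periodic average. Each coset of $W\mathbb Z^d$ has $W^{-d}\operatorname{vol}K+O((N/W)^{d-1})$ points in $K$. To see this, replace sums by integrals one coordinate at a time, using that every line meets $K$ in an interval. Summing over the cosets and applying the Chinese remainder theorem, we obtain
$$N^d\,T(\Lambda_W,\dots,\Lambda_W)=\beta_\infty\prod_{p\le w}\beta_p+O(W^{t+1}N^{d-1}).$$
The error is $o(N^d)$, since $W\le\log N$.

Finally, insert
$$\Lambda_p(x)=1-\frac1{p-1}\sum_{a=1}^{p-1}e(ax/p)$$
into the definition of $\beta_p$. By (6), applied to $\Psi$, we get $|\beta_p-1|\le\kappa_p\ll p^{-2}$. Hence $\prod_{p\le w}\beta_p=\prod_p\beta_p+o(1)$. Since $\beta_\infty\ll N^d$, these estimates combine to give
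$$N^d\,T(\Lambda,\dots,\Lambda)=\beta_\infty\prod_p\beta_p+o(N^d).\qquad∎$$
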